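# Estimating learnability without learning, using nested cross U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitting a linear predictor in $d$ dimensions takes order $d$ samples. The risk of the best predictor can be estimated from far fewer, but this was known only for squared loss or under Gaussian-type models. We prove it for every convex Lipschitz loss, arbitrary labels, and every unknown covariate distribution with sub-exponential marginals. Accuracy $\epsilon$ requires only $O_\epsilon(d^{1-c(\epsilon)})$ samples and linear time. The best possible saving in the exponent is $c(\epsilon)=\exp(-\epsilon^{-\Theta(1)})$, and every polynomial saving disappears for tails $\exp(-t^\beta)$ with $\beta<1$. We also test halfspaces with sublinearly many samples under any unknown isotropic log-concave distribution. Our estimator nests the cross U-statistic of Kim and Ramdas inside gradient descent, and so evaluates iterates that cannot be learned.

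**Keywords:** sample splitting, cross U-statistics, learnability, halfspace testing, polynomial approximation.

## 1. Introduction

This paper separates two tasks that are usually performed together. Given labelled data and a class of predictors, one may want to

- (A) *learn*, that is, output a predictor with nearly the smallest risk in the class, or
- (B) *estimate learnability*, that is, output only the value of that smallest risk.

The usual route to (B) is to solve (A) on some of the data and validate on the rest. For linear predictors in $d$ dimensions, (A) needs order $d$ samples even for noiseless Gaussian halfspaces [17]. When $n\ll d$, validation can therefore report the risk of guessing although a perfect predictor exists.

Kong and Valiant [16] showed that (B) is nevertheless possible for least squares, where the optimal risk has a closed form. For classification, the known results need Gaussian or rotation-invariant covariates. This leaves a basic question.

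> *Can the optimal risk of a general convex loss be estimated from $o(d)$ samples when neither the covariates nor the labels follow a known model? Can linear separability be tested from $o(d)$ samples without rotational symmetry?*

We answer both questions positively and locate the tail condition at which polynomial savings end.

### 1.1 What does it mean to estimate learnability?

Let $(X,Y)\sim P$, with $X\in\mathbb R^d$ and $Y$ in any measurable space. A *loss* is a measurable function $\ell(t,y)$ that is convex and 1-Lipschitz in $t$. The hinge, logistic, absolute, quantile and Huber losses are examples. From $n$ independent observations we want to estimate

$$V_R(P)=\min_{\|w\|\le R}L(w),\qquad L(w)=\mathbb E\big[\ell(w^\top X,Y)-\ell(0,Y)\big].$$

Subtracting $\ell(0,Y)$ only removes an ordinary scalar mean. Let $\mathcal P_d(\beta,\sigma)$ be the class of laws with

$$\mathbb E\exp\big(|u^\top X/\sigma|^\beta\big)\le2\quad\text{for all unit vectors }u.$$

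We assume nothing about the dependence between coordinates or the law of $Y$ given $X$. Our results are as follows.

- **(A) Sublinear estimation.** For $\beta=1$ and every loss, $O_\epsilon(d^{1-c(\epsilon)})$ samples suffice.
- **(B) The size of the exponent.** The best $c(\epsilon)$ lies between $\exp(-C\epsilon^{-4})$ and $\exp(-C^{-1}\epsilon^{-1/2})$.
- **(C) A threshold in the tails.** For $\beta<1$, some fixed accuracy requires $d^{1-o(1)}$ samples.
- **(D) Halfspaces.** Under an unknown isotropic log-concave distribution, halfspaces can be tested with $O_\epsilon(d^{1-c(\epsilon)})$ samples. The distance to origin-centred halfspaces can be approximated within a constant factor at this cost, but not with small additive error alone.

### 1.2 Some guiding intuition for evaluating an unlearnable optimizer

Kim and Ramdas [13] write a signal as a supremum, optimize on one half of the data, and evaluate on the other half. For the norm of a mean $\mu$, this produces the cross U-statistic $\hat\mu_1^\top\hat\mu_2$.

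With identity covariance, bounded $\|\mu\|$ and $m$ observations per half, this statistic is accurate once $m\gg\sqrt d$. Neither half has learned $\mu$ at that point. It works because each $\hat\mu_j$ is *unbiased*, and because its error is *small in every fixed direction* although large in norm.

Our observation is that both properties survive a gradient step. We approximate the derivative of the loss by a polynomial and replace each power $(w^\top x)^j$ by a product of $j$ independent estimates of $w^\top x$. We then apply the same construction recursively to those estimates.

Each fold of size $m<d$ can multiply the variance by $d/m$, but one overall factor $1/m$ remains. With $N$ folds the variance is of order $(d/m)^N/m$, which is small once $m\gg d^{1-1/(N+1)}$. Convexity makes the number of gradient steps, and hence $N$, independent of $d$.

### 1.3 Some related work on sublinear estimation

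The closest work is [16]. For squared loss it gives $O(\sqrt d)$ samples with known covariance, extending Dicker [11]. For linear models with unknown covariance it gives $d^{1-c(\epsilon)}$ samples, using unbiased estimates of matrix polynomials. Its classification results assume Gaussian covariates and a logistic model. Chen, Liu and Mukherjee [7] treat generalized linear models in proportional dimension, chiefly for Gaussian designs. Lu [19] studies linear functionals in linear models with $d>n$.

Halfspaces can be tested from $\tilde O_\epsilon(\sqrt d)$ random examples under the Gaussian distribution [2], and under any unknown rotation-invariant distribution [12]. For arbitrary distributions, $\tilde\Omega(d)$ examples are needed [4]. We know of no previous $o(d)$ bound for general log-concave distributions, or for the optimal risk of general convex losses without a model.

Products of independent estimates are also used to debias smooth functionals [15, 21]. The recent results of Chang and Kuchibhotla [6] reach $d\log^2(en)=o(n)$. That approach expands around an accurate pilot estimator, which does not exist when $n\ll d$.

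We borrow several tools. Polynomial approximation and its dual, moment matching, come from [5, 22]. Lemma 4.2 is classical [20], and our proof uses the Meixner–Pollaczek generating function, as in [3]. The hidden-direction model is from [9]. The drift argument for noisy halfspaces adapts [10], which follows the localization idea of [1].

### 1.4 Paper outline and technical notation

Section 2 treats convex losses and Section 3 treats halfspaces. Section 4 gives the general theorem behind both. All proofs are in Appendix A.

Norms are Euclidean or operator norms, and $\gamma$ is the standard normal density. Constants $C,c$ may change from line to line and never depend on $d$, $n$ or the unknown law. For $P\in\mathcal P_d(1,1)$ and unit $e$ we have $\mathbb E|e^\top X|^j\le2\,j!$. In particular $\mathbb E\|X\|^4\le(7d)^2$.

## 2. Optimal risk for convex losses

### 2.1 An estimator by nested sample splitting

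Replace $X$ by $X/\sigma$ and $\ell(t,y)$ by $\ell(\sigma Rt,y)/(\sigma R)$, so that $\sigma=R=1$.

A *$B$-link*, for $B\ge1$, is a measurable function $\phi(t,y)$ that is $B$-Lipschitz in $t$ and satisfies $|\phi(0,y)|\le B$. Given two $B$-links $\phi$ and $\psi$, put

$$g(w)=\mathbb E[X\phi(w^\top X,Y)],\qquad \Psi(w)=\mathbb E\,\psi(w^\top X,Y).$$

Lemma 4.2 approximates $\phi$ and $\psi$ by polynomials $p$ and $q$ in $t$ of degree at most $k$. Define $\tilde g$ and $\tilde\Psi$ as above with $p$ and $q$ in their place. For $p(t,y)=\sum_{j=0}^kp_j(y)t^j$ and $\mathbf u=(u_1,\dots,u_k)$, let

$$p^\times(\mathbf u;x,y)=\sum_{j=0}^kp_j(y)\prod_{l=1}^ju_l^\top x,$$

and define $q^\times$ likewise.

Fix a step size $\eta\le1$, a known $w_0$ with $\|w_0\|\le1$, and numbers $a_0,a_1,\ldots\in[0,2]$. Consider the population iterates

$$z_{t+1}=w_t-\eta\tilde g(w_t),\qquad w_{t+1}=a_tz_{t+1}.\tag{1}$$

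We estimate them recursively, starting from $\hat w_0=w_0$. Compute $k$ independent copies $\hat{\mathbf w}_t=(\hat w_t^1,\dots,\hat w_t^k)$ on disjoint data. Take a fresh fold $F$ of $m$ observations and set

$$\hat z_{t+1}=\hat w_t^1-\frac\eta m\sum_{i\in F}X_i\,p^\times(\hat{\mathbf w}_t;X_i,Y_i),\qquad\hat w_{t+1}=a_t\hat z_{t+1}.\tag{2}$$

Thus $\hat w_t$ uses $f_t$ folds, where $f_0=0$ and $f_{t+1}=kf_t+1$. The *nested cross U-statistics* are

$$\hat\Psi_t=\frac1m\sum_{i\in F}q^\times(\hat{\mathbf w}_t;X_i,Y_i),\qquad\hat S_{t+1}=(\hat z^{1}_{t+1})^\top\hat z^{2}_{t+1},\tag{3}$$

where $F$ is again fresh and $\hat z^1_{t+1},\hat z^2_{t+1}$ are independent copies.

The procedure has a parameter $\rho\in\{1/2,1\}$ and runs in rounds $t=0,\dots,T$. Round $t$ uses only data untouched by earlier rounds. It computes $\hat\Psi_t$. If $t<T$, it also computes $\hat S_{t+1}$ and sets

$$a_t=1\big/\max\big\{\rho,\ (\hat S_{t+1})_+^{1/2}\big\}.$$

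To estimate $V_1$, take $\rho=1$, $w_0=0$, $\tau=\epsilon/8$ and

$$\psi(t,y)=\ell(t,y)-\ell(0,y),\qquad\phi(t,y)=\frac{\ell(t+\tau,y)-\ell(t-\tau,y)}{2\tau}.\tag{4}$$

The output is $\hat V=\min_t\hat\Psi_t$, multiplied by $\sigma R$ to undo the scaling.

### 2.2 Sublinear sample complexity

**Theorem 2.1 (Uniform accuracy).** *Let $\epsilon\in(0,1/2]$ and $\alpha\in(0,1)$. There are $C=C(\epsilon,\alpha)$ and $c\ge\exp(-C_0\epsilon^{-4})$, with $C_0$ absolute, such that the following holds. For every loss, every $D\ge1$, and every $P\in\mathcal P_d(1,\sigma)$ with $\mathbb E\|X/\sigma\|^4\le D^2$,*

$$n\ge CD^{1-c}\quad\Longrightarrow\quad\mathbb P\big(|\hat V-V_R(P)|\le\epsilon\sigma R\big)\ge1-\alpha.$$

*One may always take $D=7d$.*

**Remark 2.2.**

- *What must be known.* The estimator uses $\ell,\sigma,R,\epsilon$ and $\alpha$. It does not use $D$, the covariance matrix, or extra unlabelled data.
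- *Computation.* Given the coefficients $p_j(Y_i)$ and $q_j(Y_i)$, it takes $O_{\epsilon,\alpha}(nd)$ operations.
- *Constants.* The constant $C$ is very large. The theorem determines how the sample size scales with dimension, and we do not claim a practical method at small $\epsilon$.

### 2.3 Minimax lower bounds for the exponent and the tails

Take the hinge loss $\ell(t,y)=(1-yt)_+$ with $y=\pm1$, and $R=1$. Let $n^\star(d,\epsilon;\beta,\sigma)$ be the smallest sample size at which some estimator has error at most $\epsilon$, with probability at least $2/3$, throughout $\mathcal P_d(\beta,\sigma)$.

**Theorem 2.3 (Lower bounds).** *There are absolute constants $\sigma_0,c_0,\epsilon_0>0$ with the following properties.*

*(a) For $\epsilon\le\epsilon_0$ and all sufficiently large $d$,*

$$n^\star(d,\epsilon;1,\sigma_0)\ge d^{\,1-\exp(-c_0/\sqrt\epsilon)}.$$

*(b) For $\beta\in[1/2,1)$ and $\epsilon=c_0(1-\beta)^2$, we have $n^\star(d,\epsilon;\beta,\sigma_0)\ge d^{1-o(1)}$.*

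The exponentially small saving in Theorem 2.1 is therefore unavoidable. Moreover, $\beta=1$ is exactly the threshold for a polynomial saving at every accuracy.

## 3. Halfspace testing under log-concave distributions

Now let $Y\in\{\pm1\}$, and let $X$ have an unknown log-concave law with mean zero and identity covariance, with $d\ge2$. Call $P$ *$\epsilon$-far* if every affine halfspace has misclassification probability at least $\epsilon$. For halfspaces through the origin, put

$$\mathrm{opt}=\min_{\|u\|=1}\mathbb P(Yu^\top X\le0).$$

### 3.1 Sublinear tests and distance approximation

**Theorem 3.1 (Testing and approximation).** *There is an absolute $C_0$ such that, for $\epsilon\in(0,1/2]$ and $c=\exp(-C_0\epsilon^{-10})$, each task below can be solved with probability $1-\alpha$ from $O_{\epsilon,\alpha}(d^{1-c})$ samples.*

*(a) Decide whether $Y$ is an affine halfspace in $X$ or $P$ is $\epsilon$-far.*

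*(b) For arbitrary labels, output $\widehat{\mathrm{opt}}$ with $\mathrm{opt}\le\widehat{\mathrm{opt}}\le C_0\,\mathrm{opt}+\epsilon$.*

### 3.2 Lower bounds against hidden directions

**Theorem 3.2 (Limits of testing).** *Consider procedures with success probability at least $2/3$.*

*(a) For every $c>0$ there is $\epsilon>0$ such that task (a) needs more than $d^{1-c}$ samples for all large $d$. This holds even when $Y$ is a function of $X$.*

*(b) Even for $X\sim N(0,I)$, distinguishing $\mathrm{opt}\le1/4$ from $\mathrm{opt}=1/2$ needs more than $d/10$ samples.*

By (a), the $\sqrt d$ bound for rotation-invariant laws does not extend to unknown log-concave laws. Part (b) is a standard second-moment calculation. It shows that the factor multiplying $\mathrm{opt}$ in Theorem 3.1(b) cannot be below two, and that Theorem 2.1 fails for the 0–1 loss.

## 4. General results for nested cross U-statistics

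Throughout this section, $P\in\mathcal P_d(1,1)$ and $\mathbb E\|X\|^4\le D^2$ with $D\ge1$. Convexity is not assumed.

### 4.1 Variance and approximation

**Lemma 4.1 (Variance under nesting).** *Let $k\ge2$, let $p$ and $q$ have coefficients bounded by $M$, and fix $a_0,\dots,a_{T-1}\in[0,2]$. Put $N=f_{T+1}$. For $t\le T$, the statistics $\hat\Psi_t$ and (when $t\ge1$) $\hat S_t$ are unbiased for $\tilde\Psi(w_t)$ and $\|z_t\|^2$. Their variances are at most*

$$C(k,M,T)\,\frac{(1+D/m)^N}{m}.$$

**Lemma 4.2 (Weighted approximation).** *For $\delta\in(0,1]$ there are $k\le e^{C/\delta}$ and $M=M(\delta)$ with the following property. Every 1-Lipschitz $f$ with $|f(0)|\le1$ admits a polynomial $p$ of degree at most $k$, with coefficients bounded by $M$, such that*

$$|f(t)-p(t)|\le\delta e^{|t|/4}\qquad(t\in\mathbb R).$$

*The coefficients are integrals of $f$ against fixed functions.*

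### 4.2 Evaluating a gradient trajectory

Write $\Pi_\rho(z)=z/\max\{\rho,\|z\|\}$. For $\rho=1$ this is projection onto the unit ball. For $\rho=1/2$ it normalizes every vector of norm at least $1/2$.

**Theorem 4.3 (Evaluation without learning).** *Let $\phi,\psi$ be $B$-links, let $\delta,\eta\in(0,1]$, and let $T\ge1$. There are $C=C(B,T,\delta,\eta,\alpha)$ and $c\ge\exp(-C_0TB/\delta)$, with $C_0$ absolute, such that the procedure of Section 2.1 has the following guarantee when $n\ge CD^{1-c}$. With probability at least $1-\alpha$, there exist vectors $u_0=w_0,u_1,\dots,u_T$ satisfying, for all $t$,*

$$u_{t+1}=\Pi_\rho\big(u_t-\eta\{g(u_t)+r_t\}\big),\qquad\|r_t\|\le\delta,\qquad|\hat\Psi_t-\Psi(u_t)|\le\delta.$$

The procedure thus reports the losses along an almost exact population trajectory, without computing the vectors $u_t$.

## 5. Conclusion

Nesting cross U-statistics makes the optimal value of a convex prediction problem accessible before its optimizer is. Two questions remain open.

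- *The exact exponent.* Our bounds on $\log(1/c(\epsilon))$ have orders $\epsilon^{-1/2}$ and $\epsilon^{-4}$. We have not closed this gap.
- *Heavy tails.* Theorem 2.3(b) excludes polynomial savings. It does not decide whether $o(d)$ samples suffice under a covariance bound alone.

## Appendix A. Proofs of all results

### A.1 Proof of Lemma 4.1

Constants here depend only on $k,M,T$. Put

$$H(\mathbf u)=\prod_{l=1}^k(1+\|u_l\|),\qquad\xi(\mathbf u)=u_1-\eta Xp^\times(\mathbf u;X,Y),\qquad G(\mathbf u)=\mathbb E\,\xi(\mathbf u).$$

Hölder's inequality gives $\mathbb E\,p^\times(\mathbf u;X,Y)^4\le CH^4$. By Cauchy–Schwarz, for every unit $e$,

$$\mathbb E(e^\top\xi)^2\le CH^2,\qquad\mathbb E\|\xi\|^2\le CDH^2.\tag{5}$$

In particular $\|G\|\le CH$.

The map $G$ is affine in each $u_l$. Letting $\|u_l\|\to\infty$ in the last bound shows that its linear part $A_l$ satisfies $\|A_l\|\le C\prod_{j\ne l}(1+\|u_j\|)$. Independence of the copies gives, by induction,

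$$\mathbb E\hat z_{t+1}=G(w_t,\dots,w_t)=z_{t+1}.$$

Unbiasedness of the statistics in (3) follows in the same way.

For a random vector $W$, define

$$\Lambda(W)=\max\{m\|\mathrm{Cov}\,W\|,\ \mathbb E(1+\|W\|)^2\}.$$

Let $\Lambda_t=\Lambda(\hat w_t)$ and $\kappa=1+D/m$. Then $\mathbb EH(\hat{\mathbf w}_t)^2\le\Lambda_t^k$.

Given $\hat{\mathbf w}_t$, the vector $\hat z_{t+1}$ is an average of $m$ independent copies of $\xi(\hat{\mathbf w}_t)$. Hence (5) gives $\mathbb E\|\hat z_{t+1}\|^2\le C\kappa\Lambda_t^k$. The law of total variance and the Efron–Stein inequality give

$$\mathrm{Var}(e^\top\hat z_{t+1})\le\frac{C\Lambda_t^k}m+\sum_{l=1}^k\|\mathrm{Cov}\,\hat w_t\|\;\mathbb E\|A_l\|^2\le\frac{C\Lambda_t^k}m.\tag{6}$$

Therefore $\Lambda(\hat z_{t+1})$ and $\Lambda_{t+1}$ are at most $C\kappa\Lambda_t^k$. Since $\Lambda_0\le4$, both are at most $C\kappa^{f_{t+1}}$.

The argument for (6), with $q^\times$ in place of $e^\top\xi$, gives $\mathrm{Var}\,\hat\Psi_t\le C\Lambda_t^k/m$. Efron–Stein also gives $\mathrm{Var}\,\hat S_t\le2\Lambda(\hat z_t)^2/m$. The result follows because $2f_t\le kf_t\le N$. ∎

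### A.2 Proof of Lemma 4.2

**• Truncation.** Let $R_0=C_1/\delta$ and $f_1(t)=f(t)\min\{1,(2-|t|/R_0)_+\}$. Since $|f(t)|\le1+|t|$, a large absolute $C_1$ gives

$$|f-f_1|\le\tfrac\delta3e^{|t|/4}.$$

The function $f_1$ is 4-Lipschitz, and $\int|f_1|\le12R_0^2$.

**• Smoothing.** Let $K$ be the probability density proportional to $\{\sin(t/4)/t\}^4$. It has a finite first moment, and its Fourier transform is supported in $[-1,1]$. Let $f_2$ be the convolution of $f_1$ with $\Omega K(\Omega\,\cdot)$, where $\Omega=C_2/\delta$. For large $C_2$ we have $|f_1-f_2|\le\delta/3$ and

$$f_2(t)=\int_{-\Omega}^{\Omega}e^{i\omega t}\mu(\omega)\,d\omega,\qquad|\mu|\le2R_0^2.$$

**• Approximation of each frequency.** On the unit disc, $|\mathrm{Im}\,\mathrm{artanh}\,z|<\pi/4$. Hence

$$\exp\big(it\,\mathrm{artanh}(z)/\pi\big)=\sum_{j\ge0}c_j(t)z^j$$

is bounded there by $e^{|t|/4}$. Each $c_j$ is a polynomial of degree at most $j$, and Cauchy's estimate gives $|c_j(t)|\le e^{|t|/4}$.

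At $z=\tanh(\pi\omega)$ the series equals $e^{i\omega t}$. For $|\omega|\le\Omega$ we have $1-|z|\ge\theta:=e^{-2\pi\Omega}$. Thus

$$p(t)=\mathrm{Re}\int_{-\Omega}^\Omega\mu(\omega)\sum_{j\le k}c_j(t)\tanh^j(\pi\omega)\,d\omega$$

satisfies $|f_2-p|\le4\Omega R_0^2\theta^{-1}e^{-k\theta}e^{|t|/4}$. This is at most $\frac\delta3e^{|t|/4}$ for some $k\le e^{C/\delta}$. The formula for $p$ also proves the claims about its coefficients. ∎

### A.3 Proof of Theorem 4.3

Apply Lemma 4.2 to $\phi(\cdot,y)/B$ and $\psi(\cdot,y)/B$ with accuracy $\delta/(6B)$, and multiply the resulting polynomials by $B$. Their degree is $k\le e^{CB/\delta}$, and we may assume $k\ge2$.

For $\|w\|\le2$ we have $\mathbb Ee^{|w^\top X|/2}\le2$. Cauchy–Schwarz therefore gives

$$\|\tilde g(w)-g(w)\|\le\delta/2,\qquad|\tilde\Psi(w)-\Psi(w)|\le\delta/4.\tag{7}$$

Also, $g$ is $4B$-Lipschitz and $\Psi$ is $2B$-Lipschitz. Put $\zeta=\delta/(8B+2/\eta)$.

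**• Statistical error.** Let $c=1/(N+1)$, so that $c\ge k^{-T-1}\ge\exp(-C_0TB/\delta)$. If $m\ge KD^{1-c}$ with $K\ge1$, then

$$\frac{(1+D/m)^N}m\le2^N\max\Big\{\frac1m,\frac{D^N}{m^{N+1}}\Big\}\le\frac{2^N}K.$$

Conditionally on earlier rounds, the numbers $a_0,\dots,a_{t-1}$ are fixed, so Lemma 4.1 applies in round $t$. Choose $K$ large. By Chebyshev's inequality and a union bound, with probability at least $1-\alpha$ every round satisfies

$$|\hat\Psi_t-\tilde\Psi(w_t)|\le\delta/2,\qquad\big|\hat S_{t+1}-\|z_{t+1}\|^2\big|\le\zeta^2/4.\tag{8}$$

At most $3(T+1)N$ folds are used.

**• The trajectory.** Work on the event (8), and set $u_{t+1}=\Pi_\rho(z_{t+1})$. The second bound in (8) gives

$$\big|(\hat S_{t+1})_+^{1/2}-\|z_{t+1}\|\big|\le\zeta/2.$$

Since $\rho\ge1/2$, it follows that $\|w_{t+1}-u_{t+1}\|\le\zeta$. In particular all $w_t$ have norm at most 2, so (7) applies.

By (1), $z_{t+1}=u_t-\eta\{g(u_t)+r_t\}$, where

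$$r_t=\tilde g(w_t)-g(u_t)+(u_t-w_t)/\eta,\qquad\|r_t\|\le\delta/2+(4B+1/\eta)\zeta=\delta.$$

Finally, $|\hat\Psi_t-\Psi(u_t)|\le\delta/2+\delta/4+2B\zeta\le\delta$. ∎

### A.4 Proof of Theorem 2.1

Assume $\sigma=R=1$. The functions in (4) are $B$-links with $B=8/\epsilon$, and $\Psi=L$.

Define $L_\tau$ like $L$, with $\ell(t,y)$ replaced by its average over $[t-\tau,t+\tau]$. Then $L_\tau$ is convex, $|L_\tau-L|\le\tau/2$, and $\nabla L_\tau=g$. Since $|\phi|\le1$, we have $\|g\|\le2$.

Apply Theorem 4.3 with $\delta=\epsilon/8$, $\eta=\epsilon/36$ and $T=\lceil144/\epsilon^2\rceil$. Let $w^\star$ minimize $L$ on the unit ball. Projection onto the ball is a contraction, so

$$\|u_{t+1}-w^\star\|^2\le\|u_t-w^\star\|^2-2\eta\{L_\tau(u_t)-L_\tau(w^\star)\}+4\eta\delta+9\eta^2.$$

Summing over $t<T$ gives

$$\min_tL_\tau(u_t)-L_\tau(w^\star)\le\frac1{2\eta T}+2\delta+\frac{9\eta}2\le\frac\epsilon2.$$

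Hence $V_1\le\min_tL(u_t)\le V_1+5\epsilon/8$, and so $|\hat V-V_1|\le3\epsilon/4$. The bound on $c$ follows from $TB/\delta=O(\epsilon^{-4})$. ∎

### A.5 Proof of Theorem 3.1

We use the following facts about isotropic log-concave laws [14, 18].

- One-dimensional marginals have density at most 1.
- Two-dimensional marginals have density at least $c$ on the disc of radius $1/9$, and at most $Ce^{-\|x\|/C}$ everywhere, for absolute $c,C>0$.

Consequently $X$ and $(X,1)$ are sub-exponential with an absolute parameter $\sigma_1\ge1$. Also, two origin-centred halfspaces at angle $\theta$ disagree with probability at most $C\theta$.

**• Part (a).** Let $H^\star$ be the smallest expected hinge loss for the features $(X,1)$ over the ball of radius $R=24\epsilon^{-3/2}$. The hinge loss dominates the 0–1 loss, so $H^\star\ge\epsilon$ when $P$ is $\epsilon$-far.

Suppose instead that $Y=\mathrm{sign}(u^\top X+b)$ with $\|u\|=1$. Constant labels give $H^\star=0$ and need no argument.

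- If $b^2>8/\epsilon$, the vector $(0,\mathrm{sign}\,b)$ has hinge risk at most $2/b^2\le\epsilon/4$, by Chebyshev's inequality.
- Otherwise, $(8/\epsilon)(u,b)$ lies in the ball and has hinge risk at most $\mathbb P(|u^\top X+b|<\epsilon/8)\le\epsilon/4$.

Estimate $H^\star=1+V_R$ to accuracy $\epsilon/4$ by Theorem 2.1, and accept when the estimate is at most $\epsilon/2$. The required relative accuracy has order $\epsilon^{5/2}$, which gives the stated $c$.

**• Part (b): drift.** For $s\le1/20$, let $K_s(t)=(1-|t|/s)_+/s$, and use the links

$$\phi(t,y)=-yK_s(t),\qquad\psi(t,y)=\min\{1,(1-yt/s)_+\}.$$

We apply Theorem 4.3 with $\rho=1/2$ to $X/\sigma_1$ and the links $\sigma_1\phi(\sigma_1t,y)$ and $\psi(\sigma_1t,y)$. This leaves $g$ and $\Psi$ unchanged, and $B=O(s^{-2})$. The density bounds give $\|g(w)\|\le C$ for unit $w$.

Let $u$ attain $\mathrm{opt}$ and put $Y^\star=\mathrm{sign}(u^\top X)$. Let $w$ be a unit vector at angle $\theta\in(0,\pi/2]$ to $u$. Write $u=w\cos\theta+e\sin\theta$, $x_1=w^\top X$ and $x_2=e^\top X$. Then

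$$-e^\top g(w)\ge\mathbb E\Big[|x_2|K_s(x_1)\big(1-2\cdot\mathbf 1\{Y^\star x_2<0\}-2\cdot\mathbf 1\{Y\ne Y^\star\}\big)\Big].$$

We bound the three terms in turn.

- The first is at least an absolute constant $4c_1>0$, by the lower bound on the density.
- If $Y^\star x_2<0$ and $|x_1|\le s$, then $|x_2|\le s/\sin\theta$. So the second is at most $2s/\sin\theta$ in absolute value.
- By Cauchy–Schwarz, the third is at most $2\{\mathrm{opt}\cdot\mathbb Ex_2^2K_s(x_1)^2\}^{1/2}\le C\sqrt{\mathrm{opt}/s}$ in absolute value.

For a large absolute $C_1$, we conclude that

$$-e^\top g(w)\ge2c_1\quad\text{whenever }s\ge C_1\mathrm{opt}\text{ and }\sin\theta\ge C_1s.\tag{9}$$

**• Part (b): iteration.** Take $\delta=\min\{c_1,s\}$ and $\eta=c_2s$, with $c_2$ small and absolute. For $w=u_t$, put $h=-g(w)-r_t$. Then $\eta\|h\|\le1/2$, so $u_{t+1}=(w+\eta h)/\|w+\eta h\|$. Taylor expansion gives

$$u^\top u_{t+1}\ge\cos\theta+\eta\,(e^\top h)\sin\theta-C\eta^2.$$

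Under the conditions in (9), $e^\top h\ge c_1$, and the cosine increases by at least $cs^2$.

Run the procedure from each of the two starting points $\pm(1,0,\dots,0)$. One of them has $\theta\le\pi/2$. If $s\ge C_1\mathrm{opt}$, that run reaches an iterate with $\theta\le\pi/2$ and $\sin\theta<C_1s$ within $T=O(s^{-2})$ steps. This iterate satisfies

$$\Psi(u_t)\le\mathbb P(Yu_t^\top X\le0)+\mathbb P(|u_t^\top X|<s)\le\mathrm{opt}+Cs.$$

Every iterate of every run satisfies $\Psi(u_t)\ge\mathrm{opt}$.

Repeat for $s=2^{-j}/20$ down to a small constant multiple of $\epsilon$, dividing $\alpha$ among the runs. Output the smallest of 1 and all the numbers $\hat\Psi_t+\delta$. This is at least $\mathrm{opt}$.

If $C_1\mathrm{opt}>1/20$, the upper bound is trivial. Otherwise, the smallest grid value $s\ge C_1\mathrm{opt}$ gives an output of at most $C_0\mathrm{opt}+\epsilon$. Finally, $TB/\delta=O(\epsilon^{-5})$ in every run. ∎

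### A.6 A lemma on hidden directions

For a density $A$ on $\mathbb R$ and a unit vector $v$, define $P_{A,v}$ as follows. Draw independently $x\sim A$, $G\sim N(0,I_d)$ and a uniform sign $Y$, and set

$$\xi=xv+(I-vv^\top)G,\qquad X=Y\xi.$$

Observing $(X,Y)$ is equivalent to observing $\xi$ and an independent sign. Let $Q_A$ be the law of $n$ such observations with a common, uniformly random $v$.

If $h\in L^2(\gamma)$ has orthonormal Hermite coefficients $h_j$, then for unit vectors $v,v'$,

$$\mathbb E\,h(v^\top G)\,h(v'^\top G)=\sum_jh_j^2\,(v^\top v')^j.\tag{10}$$

**Lemma A.1.** *Let $A_0,A_1$ be fixed densities with finite moments of all orders and $\int(A_1-A_0)^2/\gamma<\infty$. Suppose their first $k\ge4$ moments agree. If $n\le d^{1-2/k}$, then $\mathrm{TV}(Q_{A_0},Q_{A_1})\to0$ as $d\to\infty$.*

*Proof.* Change the law of $x_i$ from $A_0$ to $A_1$ one index at a time. At step $i$, reveal $\mathcal D=(x_j,\xi_j)_{j\ne i}$, which can only increase total variation. The joint law of $(v,\mathcal D)$ is the same on both sides of this step.

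Put $h=(A_1-A_0)/\gamma$, whose Hermite coefficients vanish through degree $k$. Relative to $N(0,I_d)$, the two conditional densities of $\xi_i$ differ at the point $z$ by $\mathbb E[h(v^\top z)\mid\mathcal D]$. By Cauchy–Schwarz and (10), the step costs at most

$$C\big(\mathbb E|v^\top v'|^{k+1}\big)^{1/2}$$

in total variation, where $v'$ is a conditionally independent copy of $v$ given $\mathcal D$.

Let $\Pi$ be the projection onto the span of the $\xi_j$ with $j\ne i$. The identities $v^\top\xi_j=x_j$ show that $\mathcal D$ determines $\Pi v$. By rotational invariance, $v-\Pi v$ is conditionally uniform on a sphere in the orthogonal complement. For large $d$ this complement has dimension at least $d/2$. Hence

$$\mathbb E|v^\top v'|^{k+1}\le C\,\mathbb E\|\Pi v\|^{2(k+1)}+Cd^{-(k+1)/2}.$$

Let $\mathbf x=(x_j)_{j\ne i}$, and let $\Gamma$ be the $(d-1)\times(n-1)$ standard Gaussian matrix of the components orthogonal to $v$. Then

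$$\|\Pi v\|^2=\sup_{b\ne0}\frac{(b^\top\mathbf x)^2}{(b^\top\mathbf x)^2+\|\Gamma b\|^2}\le\min\Big\{1,\frac{\|\mathbf x\|^2}{s_{\min}(\Gamma)^2}\Big\}.$$

By [8], $s_{\min}(\Gamma)\ge\sqrt{d-1}-\sqrt{n-1}-t$ with probability at least $1-e^{-t^2/2}$. Thus $s_{\min}(\Gamma)\ge\sqrt d/2$ except with probability $e^{-cd}$. Also $\mathbb E\|\mathbf x\|^{2(k+1)}\le Cn^{k+1}$.

Summing over the $n$ steps gives

$$\mathrm{TV}(Q_{A_0},Q_{A_1})\le Cn\,(n/d+d^{-1/2})^{(k+1)/2}\le Cd^{-3/k}.\qquad∎$$

### A.7 Proof of Theorem 2.3

Fix $\beta\in[1/2,1]$, and let $k$ exceed a large absolute constant. Put

$$a=\min\{\beta,\,1-1/\log k\},\qquad b=k^4,\qquad\lambda=2e^4,\qquad W(t)=e^{|t|^\beta}.$$

Then $|t|\le W(t)$ everywhere, and $W(t)\le e^{\lambda|t|^a/2}$ on $[-b,b]$.

**• An approximation lower bound.** We use the classical function of Stieltjes type

$$\nu(t)=e^{-\lambda|t|^a}\cos\{\lambda\tan(\pi a/2)|t|^a\}.$$

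The gamma integral gives, for integers $j\ge0$,

$$\int_0^\infty t^j\nu(t)\,dt=\frac1a\,\Gamma\Big(\frac{j+1}a\Big)\Big(\frac{\cos(\pi a/2)}\lambda\Big)^{(j+1)/a}\cos\frac{\pi(j+1)}2.$$

Since $\nu$ is even, it annihilates all polynomials. Since $\cos(\pi a/2)\ge1-a$, the case $j=1$ gives $\big|\int|t|\nu\big|\ge c(1-a)^2$.

Define

$$\Delta=\min_{\deg p\le k}\ \sup_{|t|\le b}\frac{\big||t|-p(t)\big|}{W(t)}\le1.$$

A minimizer satisfies $|p|\le4$ on $[-1,1]$. By the extremal property of Chebyshev polynomials, $|p(t)|\le4(2|t|)^k$ for $|t|\ge1$. Integrating $|t|-p(t)$ against $\nu$ yields

$$c(1-a)^2\le\Delta\int e^{-\lambda|t|^a/2}dt+5\int_{|t|>b}(2|t|)^ke^{-\sqrt{|t|}}dt\le C\Delta+Ce^{-k^2/4}.$$

As $1-a\ge1/\log k$, we obtain $\Delta\ge c(1-a)^2$.

**• Two laws with matching moments.** By the Hahn–Banach and Riesz theorems, there is a signed measure $\mu$ on $[-b,b]$ that annihilates polynomials of degree at most $k$ and satisfies

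$$\int W\,d|\mu|=1,\qquad\int|t|\,d\mu=\Delta.$$

Its positive and negative parts have equal mass. Complete each to a probability measure by adding an atom at zero. This gives variables $U_1,U_0$ with the same first $k$ moments and

$$\mathbb EW(U_j)\le2,\qquad\mathbb E|U_j|\le1,\qquad\mathbb E|U_1|-\mathbb E|U_0|=\Delta.$$

Let $x'_j$ equal $1/2$ with probability $3/4$, and $1+U_j$ otherwise. The convex function $s\mapsto\mathbb E(1-sx_j')_+$ has left derivative at $s=1$ equal to

$$-\mathbb E\big[x_j'\mathbf 1\{x_j'\le1\}\big]\le-\tfrac38+\tfrac14<0.$$

Its minimum over $[-1,1]$ is therefore attained at $s=1$ and equals $\frac38+\frac18(\mathbb E|U_j|-\mathbb EU_j)$. The two minima differ by $\Delta/8$.

Let $A_j$ be the density of $x'_j$ plus an independent uniform variable on $[-\Delta/16,\Delta/16]$. These densities are bounded and compactly supported, and their first $k$ moments agree. Each minimum changes by at most $\Delta/32$, so a gap of at least $\Delta/16$ remains.

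**• Conclusion.** By Jensen's inequality, components of $w$ orthogonal to $v$ cannot reduce the hinge risk under $P_{A_j,v}$. Thus $1+V_1(P_{A_j,v})$ equals the one-dimensional minimum just computed.

For unit $u$, the variable $|u^\top X|$ is stochastically bounded by $2+|U_j|+|Z|$, with $Z$ an independent standard normal. Hence $P_{A_j,v}\in\mathcal P_d(\beta,\sigma_0)$ for an absolute $\sigma_0$.

By Lemma A.1, accuracy $c'(1-a)^2$ requires more than $d^{1-2/k}$ samples for large $d$, where $c'$ is absolute.

For (a), take $\beta=1$ and $k=\lfloor\exp\sqrt{c'/\epsilon}\rfloor$. For (b), note that $1-a\ge1-\beta$ for every $k$, and take $k$ arbitrarily large. ∎

### A.8 Proof of Theorem 3.2

**• Part (a).** Fix $k\ge\max\{4,2/c\}$. Let $A_0=2\gamma\mathbf 1_{(0,\infty)}$. Under $P_{A_0,v}$ we have $X\sim N(0,I)$ and $Y=\mathrm{sign}(v^\top X)$.

For small $\tau>0$, let $I=[1,1+\tau]$. Choose a smooth function $r$ supported in $[2,3]$ with

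$$\int t^jr(t)\,dt=\int_I\{t^j-(-t)^j\}\gamma(t)\,dt,\qquad j=0,\dots,k.$$

Taking $r$ to be a combination of fixed smooth functions dual to $1,t,\dots,t^k$, we have $\|r\|_{C^2}=O_k(\tau)$. Define

$$A_1(t)=2\gamma(t)\mathbf 1\{t>0,\ t\notin I\}+2\gamma(t)\mathbf 1\{-t\in I\}+2r(t).$$

For small $\tau$ this is a density, and its first $k$ moments equal those of $A_0$.

Under $P_{A_1,v}$, the variable $v^\top X$ has density $\gamma(t)+r(|t|)$ and is independent of the remaining Gaussian coordinates. This density is symmetric, has variance one, and is log-concave for small $\tau$. So $X$ is isotropic and log-concave. The label is $\mathrm{sign}(v^\top X)$, reversed when $|v^\top X|\in I$.

Along any line parallel to $v$, the labels on $(1-\tau,1)$, $I$ and $(1+\tau,1+2\tau)$ are $+,-,+$. A halfspace changes sign at most once on that line, so it misclassifies one of these intervals entirely. Hence $P_{A_1,v}$ is $\epsilon$-far with $\epsilon=\tau\gamma(2)$. Lemma A.1 completes the proof.

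**• Part (b).** Let $t_0=\sqrt{2\log2}$. Put $h(t)=\mathrm{sign}(t)$ for $|t|\le t_0$ and $h(t)=-\mathrm{sign}(t)$ otherwise. Then $h_0=h_1=0$ and $\sum_jh_j^2=1$.

For $A=(1+h)\gamma$, we have $X\sim N(0,I)$ and $Y=h(v^\top X)$. Thus $\mathrm{opt}\le\mathbb P(|Z|>t_0)<1/4$. For $A=\gamma$, the label is independent of $X$ and $\mathrm{opt}=1/2$.

Let $v,v'$ be independent uniform unit vectors. The even moments of $v^\top v'$ are at most those of $Z/\sqrt d$. By (10),

$$1+\chi^2\big(Q_{(1+h)\gamma},Q_\gamma\big)\le\mathbb E\exp\{n(v^\top v')^2\}\le(1-2n/d)^{-1/2}.$$

For $n\le d/10$, the total variation distance is below $1/3$. No test can then succeed with probability $2/3$ under both hypotheses. ∎
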